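# Error over patience and the minimax delay of sequential change diagnosis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sequential change diagnosis one must detect a change and say which of $K$ alternatives occurred. The average run length must be at least $\gamma$, and the conditional probability of a wrong diagnosis must be at most $\beta$ at every changepoint. For general alternatives, the optimal delay under Lorden's criterion was unknown even to first order. We determine it up to an additive constant, uniformly in $(\gamma,\beta)$, under both Lorden's and Pollak's criteria. One randomized procedure attains all the optima simultaneously, and a simple nonrandomized recursion is first-order optimal. In contrast to ordinary change detection, the two optimal delays can differ by an unbounded amount, of order $\log\log(1/\beta)$. The proofs use the error-over-patience principle of Dandapanthula and Ramdas.

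## 1. The problem and previous work

Let $f_0,f_1,\dots,f_K$, with $K\ge2$, be densities of distinct, mutually absolutely continuous laws. The observations $X_1,X_2,\dots$ are independent. Under $\mathbb P_{\nu,i}$ the first $\nu$ have density $f_0$ and the rest have density $f_i$. Write $\mathbb P_i=\mathbb P_{0,i}$, and let $\mathbb P_\infty$ be the law with no change. The indices $i,j,l$ range over $\{1,\dots,K\}$ unless stated otherwise.

Put $\ell_{ij}=\log(f_i/f_j)$ and $I_{ij}=\mathbb E_i\ell_{ij}(X_1)$, allowing $j=0$. We assume throughout that $\mathbb E_i\ell_{ij}(X_1)^2<\infty$ for $i\ge1$, $j\ge0$. Set
$$I_i^*=\min_{j\ge1,\,j\ne i}I_{ij},\qquad \rho=\max_{0\le i<j\le K}\int\sqrt{f_if_j}<1 .$$

A *procedure* is a stopping time $T\ge1$ together with an $\mathcal F_T$-measurable decision $D\in\{1,\dots,K\}$. Here $\mathcal F_t$ contains the observations and any independent randomization drawn up to time $t$. Write $\pi_\nu=\mathbb P_\infty(T>\nu)$ and $m=\mathbb E_\infty T=\sum_{\nu\ge0}\pi_\nu$. The class $\mathcal C(\gamma,\beta)$ is defined by
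$$m\ge\gamma,\qquad \mathbb P_{\nu,j}(\nu<T<\infty,\ D\ne j)\le\beta\pi_\nu\quad\text{for all }\nu\ge0\text{ and all }j. \tag{1}$$
The delays of Lorden [L71] and Pollak [P85] are
$$J_i^{\rm L}=\sup_\nu\operatorname{ess\,sup}\mathbb E_{\nu,i}[(T-\nu)^+\mid\mathcal F_\nu],\qquad J_i^{\rm P}=\sup_{\nu:\,\pi_\nu>0}\mathbb E_{\nu,i}[T-\nu\mid T>\nu].$$
Always $J_i^{\rm P}\le J_i^{\rm L}$. The problem is to find their infima $\mathcal L_i$ and $\mathcal P_i$ over $\mathcal C(\gamma,\beta)$.

**Best previous results.**

* Nikiforov [N95], Lai [La00], and Oskiper and Poor [OP02] developed first-order theories under other identification constraints. Their procedures that control Lorden's delay are known to control misidentification only for a change at time $0$. They can fail badly after a late change [WF22].
* Nikiforov [N00] introduced the constraint at every changepoint, with Pollak's delay, and proposed the Vector CUSUM. He proved a first-order lower bound in [N03]. Warner and Fellouris [WF22, WF23] pointed out that the error analysis in [N00] implicitly assumes
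$$\mathbb P_\infty(Y_\nu^i\ge y\mid T>\nu)\le e^{-y} \tag{2}$$
for the CUSUM statistics $Y^i$. They left the general validity of (2) open.
* Warner and Fellouris [WF22] posed the problem of attaining the optimal Lorden delay to first order, for all $i$ at once, with misidentification controlled on as large a set of changepoints as possible.
* The strongest result I know for $\mathcal L_i$ is in [WF23]. It gives first-order optimality for independent channels of which exactly one changes, when $\gamma$ grows sufficiently faster than $1/\beta$.

## 2. Results

Throughout, $\gamma\ge1$ and $0<\beta\le1/e$. Put
$$a=\log\max(\gamma,1/\beta),\qquad b=\log(1/\beta),\qquad A=\lceil a\rceil .$$
Constants $C$ may change from line to line and depend only on $f_0,\dots,f_K$. Constants marked with $\varepsilon$ may also depend on $\varepsilon$.

For $s\le t$ define
$$S^{ij}_{s,t}=\sum_{n=s+1}^t\ell_{ij}(X_n),\quad \Lambda^j_{s,t}=e^{S^{j0}_{s,t}},\quad R^j_{s,t}=\sum_{r=s}^t\Lambda^j_{r,t},\quad V^i_{s,t}=\gamma+\frac1\beta\sum_{j\ne i}R^j_{s,t}.$$
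We omit $s$ when $s=0$. Thus $R^j_t-1$ is the Shiryaev–Roberts statistic for $f_j$. For $j\ne i$ and $u\ge0$, let
$$Z^i_{s,t}=\frac{V^i_{s,t}}{\Lambda^i_{s,t}}=\gamma e^{-S^{i0}_{s,t}}+\sum_{l\ne i}\sum_{r=s}^te^{\,b-S^{i0}_{s,r}-S^{il}_{r,t}},\qquad Z^{ij}_{s,t}(u)=e^{-u}Z^i_{s,t}+e^{\,b-S^{ij}_{s,t}}. \tag{3}$$
The answer is expressed through first-passage times for i.i.d. data:
$$N_i=\mathbb E_i\inf\{n\ge1:Z^i_n\le1\},\qquad N_{ij}(u,p)=\mathbb E_i\inf\{n\ge1:Z_n^{ij}(u)\le p\},$$
$$M_i=\inf\Big\{\max_{j\ne i}\ \max_{u=0,\dots,A}N_{ij}(u,p_u)\ :\ p_u>0,\ \sum_{u=0}^Ap_u\le1\Big\}. \tag{4}$$
Informally, $N_i$ is the time needed to reject every explanation competing with $f_i$. In $M_i$, the past already favours a rival $j$ by a factor $e^u$, and the error budget must be shared among the values of $u$.

**Theorem 1 (minimax delay up to a constant).** For all $\gamma$, $\beta$ and $i$,
$$|\mathcal P_i-N_i|\le C,\qquad|\mathcal L_i-M_i|\le C .$$
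A single randomized procedure in $\mathcal C(\gamma,\beta)$ has $J_i^{\rm P}\le N_i+C$ and $J_i^{\rm L}\le M_i+C$ for every $i$.

**Theorem 2 (explicit values).** Fix $\varepsilon\in(0,1)$ and let
$$n_i=\max\Big\{\frac a{I_{i0}},\frac b{I_i^*}\Big\}=\max\Big\{\frac{\log\gamma}{I_{i0}},\ \frac{\log(1/\beta)}{\min(I_{i0},I_i^*)}\Big\}.$$

(a) For all $\gamma$ and $\beta$, $\ n_i-C\le\mathcal P_i\le\mathcal L_i\le n_i+C\sqrt a$.

(b) Suppose $b/I_i^*\le(1-\varepsilon)a/I_{i0}$, and $\mathbb E_i|\ell_{ij}(X_1)|^3<\infty$ for all $j\ge0$. Then both $\mathcal P_i$ and $\mathcal L_i$ equal $a/I_{i0}+O_\varepsilon(1)$.

(c) Suppose $a/I_{i0}\le(1-\varepsilon)b/I_i^*$, and exactly one $j$ attains $I_i^*$. Then
$$\mathcal P_i=\frac{\log(1/\beta)}{I_i^*}+O_\varepsilon(1),\qquad\mathcal L_i=\frac{\log(1/\beta)+\log\log(1/\beta)}{I_i^*}+O_\varepsilon(1).$$

In the multichannel model of [WF23] one has $I_i^*>I_{i0}$. Given third moments, (b) therefore applies there for all $(\gamma,\beta)$.

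For an example of (c), take unit-variance Gaussians $f_0,f_1,f_2$ with means $0,2,3$, and $\beta=1/\gamma$. Then $\mathcal P_i=2\log\gamma+O(1)$, whereas $\mathcal L_i=2\log\gamma+2\log\log\gamma+O(1)$.

The third result gives a simple procedure, which we call the *capped matrix CUSUM*. Starting from zero, compute
$$Y^i_t=(Y^i_{t-1}+\ell_{i0}(X_t))^+,\qquad W^{ij}_t=\min\{(W^{ij}_{t-1}+\ell_{ij}(X_t))^+,\ Y^i_t\}.$$
Stop when some $i$ has $Y^i_t\ge g$ and $W_t^{ij}\ge h$ for all $j\ne i$, and declare the smallest such $i$. This modifies the Adaptive Matrix CuSum of [WF22], which resets $W^{ij}$ only when $Y^i=0$.

**Theorem 3 (a nonrandomized recursive solution).** Suppose $0<h\le g$, $g\ge2$ and $Kge^{1-g}\le2\log(1/\rho)$. Then $m\ge e^g/K$, and for every $\nu$ and $j$,
$$\mathbb P_{\nu,j}(D\ne j\mid T>\nu)\le(K-1)e^{-h}\,(1+eh+J_j^{\rm L}).$$
For a suitable constant $x_0$, the thresholds $g=a+\log a+x_0$ and $h=b+\log a+x_0$ give a member of $\mathcal C(\gamma,\beta)$ with
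$$J_i^{\rm L}\le\mathcal P_i+C(1+\log a)\quad\text{for all }i .$$
It is thus first-order optimal for both criteria as $a\to\infty$, at any relative rates of $\gamma$ and $\beta$. In the setting of Theorem 2(c), it satisfies $J_i^{\rm L}\le\mathcal L_i+C_\varepsilon$.

**Method and credit.** Dandapanthula and Ramdas [DR25] measure error relative to expected monitoring time, which they call *patience*. They control this ratio by bounding the error pathwise with a sum of e-detectors [SRR24], and then applying the stopped expectation bound. No independence between the detectors is needed.

We use this idea on two time scales. Summed over $\nu$, (1) is an error-over-patience constraint with patience $m$, and Lemma 8 converts that constraint back into (1). After a change, errors accumulate with patience equal to the delay, which produces the $\log\log$ term.

Several other ideas are borrowed. Summing over changepoints is classical [PT09], quasi-stationary starts come from [P85], and history-dependent changepoint priors come from [R90]. Comparison with one-sided tests follows [L77]. Shiryaev–Roberts statistics with deterministic weights appear in [DR25] and [T26]; our weights depend on the data.

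## 3. Tools

Change of measure gives the e-detector inequality: for $\mathcal F_s$-measurable weights $w_s\ge0$,
$$\mathbb E_\infty\Big[\sum_{s<T}w_s\Lambda^j_{s,T};\ T<\infty\Big]\le\mathbb E_\infty\sum_{s<T}w_s. \tag{5}$$
The same holds under $\mathbb P_j$ with $e^{S^{ij}_{s,T}}$ in place of $\Lambda^j_{s,T}$. Change of measure also gives, for $F\in\mathcal F_T$,
$$\sum_{\nu\ge0}\mathbb P_{\nu,j}(F,\ \nu<T<\infty)=\mathbb E_\infty[R^j_T-1;\ F,\ T<\infty]. \tag{6}$$

We use three standard facts about a random walk whose increments have positive mean $I$ and finite variance.

* **(F1)** The expected first-passage time over $x\ge0$ is at most $x/I+C$. This follows from Wald's identity and [L70].
* **(F2)** The all-time minimum has finite mean. It has finite second moment if the increments have finite third absolute moment [KW56].
* **(F3)** The number of visits to any interval of length $y$ has mean at most $C(1+y)$ and second moment at most $C(1+y)^2$. This follows from transience and the strong Markov property.

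For $s\le t$,
$$R^j_t=(R^j_s-1)\Lambda^j_{s,t}+R^j_{s,t}\le R^j_sR^j_{s,t}. \tag{7}$$
Let $\xi^i_{s,t}=\sum_{j\ne i}R^j_{s,t}/\Lambda^i_{s,t}$. Each term of $\xi^i_{0,n}$ is a product of $n$ independent likelihood ratios whose square roots have $\mathbb P_i$-mean at most $\rho$. So for a constant $c>0$, fixed from now on,
$$\mathbb E_i\sqrt{\xi^i_{0,n}}\le K(n+1)\rho^n\le Ce^{-cn}. \tag{8}$$

**Lemma 4.** Let $Z$ be $Z^i$ or $Z^{ij}(u)$, and let $\tau_p=\inf\{n\ge1:Z_n\le p\}$. For every $\mathbb P_i$-a.s. finite stopping time $\sigma\ge0$,
$$\mathbb E_i\tau_p\le\mathbb E_i\sigma+C\big(1+\mathbb E_i\log^+(Z_\sigma/p)\big). \tag{9}$$
In particular,
$$\mathbb E_i\tau_{p/y}\le\mathbb E_i\tau_p+C(1+\log y)\qquad(y\ge1). \tag{10}$$

*Proof.* By (7), $Z_{\sigma+n}\le Z_\sigma\xi^i_{\sigma,\sigma+n}$. Markov's inequality and (8) give, for $n\ge1$,
$$\mathbb P_i(\tau_p>\sigma+n\mid\mathcal F_\sigma)\le\min\{1,\ C\sqrt{Z_\sigma/p}\,e^{-cn}\}.$$
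Summing over $n$ proves (9). Taking $\sigma=0$ shows that $\tau_p$ is finite, and taking $\sigma=\tau_p$ then gives (10). ∎

We have $Z_0^i\le Ke^a$, $Z^i\le Z^{ij}(0)$ and $Z^{ij}(u)\le2Z^i$. Lemma 4, with $p_u=1/(A+1)$ in (4), therefore gives
$$N_i\le M_i\le N_i+C(1+\log a)\le Ca. \tag{11}$$
Note also that $N_{ij}(u,p)$ is nonincreasing in both arguments.

**Lemma 5.** If $b/I_i^*\le(1-\varepsilon)a/I_{i0}$, then $M_i\le N_i+C_\varepsilon$.

*Proof.* Take $p_u=1/((u+1)(u+2))$, so that $e^{-u}/p_u\le3$. Let $\kappa=(1-\varepsilon/2)I_i^*/I_{i0}$ and $\zeta=\sup_{n\ge0}(\kappa S_n^{i0}-S_n^{ij})$. By (F2), $\mathbb E_i\zeta\le C_\varepsilon$.

Let $\sigma$ be the stopping time defining $N_i$. By (3), $S^{i0}_\sigma\ge a$, and so $S^{ij}_\sigma\ge\kappa a-\zeta$. Since $b-\kappa a\le-\varepsilon aI_i^*/(2I_{i0})$, for $u\le A$ we get
$$Z_\sigma^{ij}(u)/p_u\le3+(A+2)^2e^{b-\kappa a+\zeta}\le C_\varepsilon e^\zeta .$$
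Now apply (9). ∎

**Lemma 6.** If $J_i^{\rm P}<\infty$, then $m<\infty$.

*Proof.* Suppose $\sum_\nu\pi_\nu=\infty$. Then $\sup_\nu\pi_{\nu+n}/\pi_\nu=1$ for every $n$, since otherwise $\pi_\nu$ would decay geometrically. For every $y>0$,
$$\mathbb P_{\nu,i}(T\le\nu+n\mid T>\nu)\le y(1-\pi_{\nu+n}/\pi_\nu)+\mathbb P_i(\Lambda_n^i>y).$$
The infimum over $\nu$ of the left side is therefore $0$. So $J_i^{\rm P}\ge n$ for every $n$. ∎

## 4. The lower bounds in Theorem 1

Fix $i$ and a procedure in $\mathcal C(\gamma,\beta)$. We may assume $J_i^{\rm P}<\infty$, so that $m<\infty$. Fix an integer $B\ge4$ with $B\ge8\,\mathbb E_j\ell_{jl}(X_1)^+$ for all $j\ge1$, $l\ge0$. Put $k_0=\lfloor b/(2B)\rfloor$.

**Proposition 7.** There is a constant $C_1$ such that, for each $j\ne i$ and each probability vector $(q_0,\dots,q_{k_0})$,
$$\min_{k:\,q_k>0}N_{ij}(Bk,q_k)\le J_i^{\rm L}+C_1.$$
Moreover, $N_{ij}(0,1)\le J_i^{\rm P}+C_1$.

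*Proof.* **Step 1: a misleading past.** For $\theta=(\nu,k)$ with $\nu\ge0$ and $0\le k\le k_0$, put $s=\nu+k$. Under $\mathbb P^\theta$ the density is $f_0$ up to time $\nu$, then $f_j$ up to time $s$, and $f_i$ afterwards. For $t\ge s$, the likelihood ratio of $\mathbb P^\theta$ to $\mathbb P_\infty$ on $\mathcal F_t$ is $\Lambda_\theta(t)=\Lambda^j_{\nu,s}\Lambda^i_{s,t}$. Let
$$G_\theta=\{T>s,\ S^{j0}_{\nu,s}\le Bk\}\in\mathcal F_s .$$
We claim that
$$\pi_\nu/2\le\mathbb P^\theta(G_\theta)\le\pi_\nu,\qquad\mathbb P^\theta(G_\theta,\ D\ne i)\le\sqrt\beta\,\pi_\nu. \tag{12}$$

On $G_\theta$ we have $d\mathbb P^\theta/d\mathbb P_{s,i}=\Lambda^j_{\nu,s}\le\beta^{-1/2}$. So $T$ is $\mathbb P^\theta$-a.s. finite there, and (1) gives the last inequality in (12). The bound $\mathbb P^\theta(G_\theta)\le\pi_\nu$ is clear, with equality if $k=0$.

If $k\ge1$, then $b\ge8$. The set $\{T>\nu\}\setminus G_\theta$ is covered by the following events.

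* The events $\{T>\nu,\ S^{j0}_{\nu,s}>Bk\}$ and $\{T>\nu,\ S^{ji}_{\nu,s}>Bk\}$. Each has probability at most $\pi_\nu/8$ by Markov's inequality.
* The event $\{\nu<T\le s,\ D\ne j\}$. It has probability at most $\beta\pi_\nu$ by (1).
* The event $\{\nu<T\le s,\ D=j,\ S^{ji}_{\nu,s}\le Bk\}$. Changing measure to $\mathbb P_{\nu,i}$ bounds its probability by $e^{Bk}\beta\pi_\nu\le\sqrt\beta\,\pi_\nu$.

These bounds sum to less than $\pi_\nu/2$, which proves (12).

Define a probability law on pairs (parameter, sample path) by
$$\mathbb Q(\theta,d\omega)=\Gamma^{-1}q_k\mathbf 1_{G_\theta}\mathbb P^\theta(d\omega).$$
By (12), the normalizing constant satisfies $m/2\le\Gamma\le m$, and $\mathbb Q(D\ne i)\le2\sqrt\beta$.

Put $y_\theta=q_k\mathbf 1_{G_\theta}\Lambda_\theta(T)$ and $\bar y=\sum_\theta y_\theta$. For nonnegative $\mathcal F_T$-measurable variables $\psi_\theta$,
$$\mathbb E_{\mathbb Q}\psi_\theta=\Gamma^{-1}\sum_\theta\mathbb E_\infty[y_\theta\psi_\theta]. \tag{13}$$

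**Step 2: error over patience.** Let $\hat V=\gamma+\beta^{-1}\sum_{l\ne i}(R^l_T-1)$. By (6) and (1), for $l\ne i$,
$$\mathbb E_\infty[R^l_T-1]\le m,\qquad \mathbb E_\infty[R^l_T-1;\ D=i]\le\beta m .$$
Since $\gamma\le m$, this gives $\mathbb E_\infty[\hat V\beta^{\mathbf 1\{D\ne i\}}]\le2Km$. By (13),
$$\mathbb E_{\mathbb Q}\big[\hat V\beta^{\mathbf 1\{D\ne i\}}/\bar y\big]\le4K. \tag{14}$$

**Step 3: the true term is comparable to the mixture.** Take $\theta$ and $\theta'=(\nu',k')$ with $\nu\le\nu'$. Let $s'=\nu'+k'$ and $t=\max(s,s')$. The two laws prescribe different densities at no fewer than $\max(\nu'-\nu,|s'-s|)$ times, all in $(\nu,t]$.

After time $t$, the two likelihood ratios share the factor $\Lambda^i_{t,T}$. Its conditional mean given $\mathcal F_t$ is at most $1$ on $\{T>t\}$. Integrate this factor out, and then bound $\mathbf 1\{T>t\}$ by $\mathbf 1\{T>\nu\}$. Independence gives
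$$\mathbb E_\infty\sqrt{y_\theta y_{\theta'}}\le\frac{q_k+q_{k'}}2\,\pi_\nu\,\rho^{(\nu'-\nu)/2}\rho^{|s'-s|/2}.$$
The sum over all pairs is at most $Cm$. By (13) and subadditivity of the square root,
$$\mathbb E_{\mathbb Q}\sqrt{\bar y/y_\theta}\le\Gamma^{-1}\sum_{\theta,\theta'}\mathbb E_\infty\sqrt{y_\theta y_{\theta'}}\le C .$$
Now
$$\log^+(\hat V/y_\theta)\le\hat V\beta^{\mathbf 1\{D\ne i\}}/\bar y+b\,\mathbf 1\{D\ne i\}+2\sqrt{\bar y/y_\theta}.$$
Using (14) and $b\sqrt\beta\le1$, we obtain
$$\mathbb E_{\mathbb Q}\log^+(\hat V/y_\theta)\le C. \tag{15}$$

**Step 4: replacing $\hat V$ by $V_T^i=\hat V+(K-1)/\beta$.** Under $\mathbb Q$, given $\theta$ and $\mathcal F_s$, the observations after time $s$ are i.i.d. with density $f_i$. Also, $\sigma=T-s\ge1$ is a stopping time for them, possibly randomized. Set
$$H_n=-\log\big(\beta q_k\Lambda_\theta(s+n)\big),\qquad\eta_n=-\ell_{j0}(X_{s+n}).$$
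Since $\hat V\ge\beta^{-1}\Lambda^j_{T-1,T}=\beta^{-1}e^{-\eta_\sigma}$, we have $H_\sigma-\eta_\sigma\le\log(\hat V/y_\theta)$. Splitting according to whether $H_\sigma\ge2\eta_\sigma$ gives
$$H_\sigma^+\le2\log^+(\hat V/y_\theta)+\sum_{n\ge1}2\eta_n\mathbf 1\{0<H_n<2\eta_n\}.$$

Here $H_n=H_{n-1}-\ell_{i0}(X_{s+n})$, and $X_{s+n}$ is independent of $H_{n-1}$. Given $X_{s+n}$, the indicator confines $H_{n-1}$ to an interval of length $2\eta_n^+$. By (F3), the sum has mean at most $C\,\mathbb E[\eta_1^+(1+\eta_1^+)]$. This is a finite constant because $-\ell_{j0}=\ell_{ij}-\ell_{i0}$.

Since $H_\sigma=\log(1/(\beta y_\theta))$, combining this with (15) gives
$$\mathbb E_{\mathbb Q}\log^+(V_T^i/y_\theta)\le C. \tag{16}$$

**Step 5: conclusion.** On $G_\theta$,
$$\Lambda_\theta(T)\,Z^{ij}_{s,T}(Bk)=e^{-Bk}\Lambda^j_{\nu,s}V^i_{s,T}+\beta^{-1}\Lambda^j_{\nu,T}\le2V_T^i .$$
Hence $Z^{ij}_{s,T}(Bk)/q_k\le2V_T^i/y_\theta$. Apply (9) conditionally on $\theta$ and $\mathcal F_s$, and average using (16):
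$$\mathbb E_{\mathbb Q}N_{ij}(Bk,q_k)\le\mathbb E_{\mathbb Q}(T-s)+C_1 .$$
Because $\mathbb P^\theta\ll\mathbb P_\infty$ on $\mathcal F_s$, we have $\mathbb E_{\mathbb Q}(T-s)\le J_i^{\rm L}$. If $q_0=1$, then $\mathbb E_{\mathbb Q}(T-s)=m^{-1}\sum_\nu\mathbb E_{\nu,i}(T-\nu)^+\le J_i^{\rm P}$. ∎

**Pollak's criterion.** Proposition 7 gives $N_i\le N_{ij}(0,1)\le J_i^{\rm P}+C_1$.

**Lorden's criterion.** If $b/I_i^*\le a/(2I_{i0})$, then Lemma 5 and the previous line give $M_i\le J_i^{\rm L}+C$.

Otherwise $a\le Cb$. Let $d=J_i^{\rm L}+C_1$, and define the nonincreasing function
$$p_j^*(u)=\inf\{p>0:N_{ij}(u,p)\le d\}.$$
Then $\sum_{k\le k_0}p_j^*(Bk)\le1$. If not, there would be a probability vector with $q_k<p_j^*(Bk)$ whenever $q_k>0$, contradicting Proposition 7.

By monotonicity, any $B(k_0+1)$ consecutive values of $p_j^*$ at nonnegative integers sum to at most $B$. Since $B(k_0+1)\ge b/2$ and $A\le Cb$, we get $\sum_{u=0}^Ap_j^*(u)\le C$.

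The numbers $p_u=\max_{j\ne i}p_j^*(u)+1/(A+1)$ satisfy $N_{ij}(u,p_u)\le d$ for all $j$ and $u$, and their sum lies in $[1,C]$. Normalizing them and using (10) gives $M_i\le J_i^{\rm L}+C$. ∎

## 5. The upper bounds in Theorem 1

### 5.1 From error over patience to every changepoint

For a procedure with $m<\infty$, define
$$\bar d_i=\frac1m\sum_\nu\mathbb E_{\nu,i}(T-\nu)^+,\qquad\bar e_i=\frac1m\sum_\nu\mathbb P_{\nu,i}(\nu<T<\infty,\ D\ne i).$$
Let $J=\max_iJ_i^{\rm L}$ and $e_0=\max_i\mathbb P_i(D\ne i)$.

**Lemma 8 (equalization).** Let $(T,D)$ be nonrandomized, with $2J\le m<\infty$. There is a randomized procedure $(T',D')$ with $\mathbb E_\infty T'=m$ such that, for all $i$ and $\nu$,
$$\mathbb P_{\nu,i}(D'\ne i\mid T'>\nu)\le\bar e_i+\frac{2Je_0}m,$$
$$J_i^{\rm P}(T')\le\bar d_i+\frac{2J^2}m,\qquad J_i^{\rm L}(T')\le J_i^{\rm L}(T)+\frac{2J^2}m .$$

*Proof.* The state is a finite word of observations on which $T$ has not stopped. Draw the initial state from the probability measure
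$$\mu=\frac1m\sum_{t\ge0}\mathbb P_\infty\big((X_1,\dots,X_t)\in\cdot\,,\ T>t\big).$$
Let $\alpha=1/m$. At each step, append the new observation to the word. If the original procedure stops on the resulting word, stop with its decision. Otherwise erase the whole word with probability $\alpha$.

Let $\delta_\emptyset$ be the point mass at the empty word. Appending an $f_0$ observation and discarding the stopped words maps $\mu$ to $\mu-\alpha\delta_\emptyset$, which has mass $1-\alpha$. Erasure maps this to
$$(1-\alpha)(\mu-\alpha\delta_\emptyset)+\alpha(1-\alpha)\delta_\emptyset=(1-\alpha)\mu .$$
Thus $T'$ is geometric with mean $m$ under $\mathbb P_\infty$. Moreover, given $T'>\nu$, the state at time $\nu$ has law $\mu$, for every $\nu$.

Now let a change to $f_i$ occur at $\nu$. Without further erasures, the mean delay would be $\bar d_i$ and the error probability would be $\bar e_i$. The mean delay given the state would be at most $J_i^{\rm L}(T)$.

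From $\mu$-almost every state, including the empty word, an erasure precedes the alarm with probability at most $\alpha J\le1/2$. The expected number of erasures after the change is therefore at most $2\alpha J$. Each erasure starts a fresh run, which adds at most $J$ to the mean delay and at most $e_0$ to the error probability. ∎

### 5.2 An e-detector with adaptive weights

For each $i$, choose a vector $p^i$ attaining (4) to within $1$. Replacing $p^i(u)$ by $\min_{v\le u}p^i(v)$ does not increase the maximum in (4), because $N_{ij}$ is nonincreasing in $u$. So we may take $p^i$ nonincreasing, and then $p^i(A)\le1/(A+1)$.

Define $R_s^*=\max_lR_s^l$ and
$$u_s^j=\min\Big\{A,\ \Big\lfloor\log^+\frac{R_s^j}{\max_{l\ne j}R_s^l}\Big\rfloor\Big\},\qquad w_s^i=1+\sum_{j\ne i}R_s^j\,p^i(u_s^j),\qquad U_t^i=\sum_{s<t}w_s^i\Lambda^i_{s,t}.$$
Let $T$ be the first $t\ge1$ at which $U_t^i\ge\lambda V_t^i$ for some $i$, and let $D$ be the smallest such $i$. The constant $\lambda\ge1$ will be chosen last. Write $\bar\lambda=1+\log\lambda$. Until $\lambda$ is fixed, constants $C$ do not depend on it.

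**Lorden delay.** Condition on $\mathcal F_s$, with $T>s$. Let $j$ maximize $R_s^j$ over $j\ne i$, and put $u=u_s^j$. Then $e^{-u}R_s^j\ge1$, and $e^{-u}R_s^j\ge R_s^l$ for $l\notin\{i,j\}$. By (7), for $t>s$,
$$V_t^i\le R_s^j\Lambda^i_{s,t}Z^{ij}_{s,t}(u),\qquad U_t^i\ge R_s^j\,p^i(u)\Lambda^i_{s,t}.$$
So the procedure has stopped by the time $Z^{ij}_{s,t}(u)\le p^i(u)/\lambda$. By (10) and (11),
$$J_i^{\rm L}\le M_i+C\bar\lambda,\qquad J\le Ca\bar\lambda. \tag{17}$$
In particular, $m<\infty$ by Lemma 6.

**Average delay.** For $s\le t$ we have $\mathbb E_\infty[\sqrt{\Lambda^l_{s,t}};\ T>t]\le\pi_s\rho^{t-s}$. Summing over $l$ and $s\le t$ gives
$$\mathbb E_\infty\sum_{t<T}\sqrt{R_t^*}\le Cm. \tag{18}$$
For $t>s$ we also have $V_t^i\le R_s^*\Lambda^i_{s,t}Z^i_{s,t}$ and $U_t^i\ge\Lambda^i_{s,t}$. By (10), the mean delay given $\mathcal F_s$, after a change to $f_i$ at $s$, is at most $N_i+C(\bar\lambda+\log R_s^*)$. Averaging with (18) gives
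$$\bar d_i\le N_i+C\bar\lambda. \tag{19}$$

**The total weight is proportional to the patience.** Since $R_s^j=\sum_{\nu\le s}\Lambda^j_{\nu,s}$, change of measure gives
$$\mathbb E_\infty\sum_{s<T}R_s^j\,p^i(u_s^j)=\sum_{\nu\ge0}\sum_{k\ge0}\mathbb E_{\nu,j}\big[p^i(u^j_{\nu+k});\ T>\nu+k\big]. \tag{20}$$
By (7), $\max_{l\ne j}R^l_{\nu+k}/R^j_{\nu+k}\le R_\nu^*\,\xi^j_{\nu,\nu+k}$. So by (8), under $\mathbb P_{\nu,j}$ and given $\mathcal F_\nu$,
$$u^j_{\nu+k}\ge\min(A,\lfloor ck\rfloor)$$
except with probability at most $C\sqrt{R_\nu^*}\,e^{-ck/2}$.

On $\{T>\nu\}$, the conditional expectation of the inner sum in (20) splits into three parts.

* The exceptional events contribute at most $C\sqrt{R_\nu^*}$.
* The remaining terms with $ck<A$ contribute at most $(1+1/c)\sum_up^i(u)\le C$.
* The remaining terms with $ck\ge A$ contribute at most $p^i(A)J\le C\bar\lambda$, by (17).

By (18), the expression (20) is at most $C\bar\lambda m$. Hence (5) gives $\mathbb E_\infty U_T^i\le C\bar\lambda m$.

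**Error over patience.** At the alarm, $\lambda V_T^D\le\sum_iU_T^i$. Therefore
$$\mathbb E_\infty V_T^D\le\delta m,\qquad\text{where }\delta=C\bar\lambda/\lambda .$$
We have $V_T^D\ge e^a$ always, and $V_T^D\ge R_T^j/\beta$ on $\{D\ne j\}$. With (6), this gives
$$m\ge e^a/\delta,\qquad\bar e_j\le\delta\beta. \tag{21}$$

**Error from a fresh start.** Work under $\mathbb P_j$, and let $\Xi=\sum_{n\ge0}\xi^j_{0,n}$. By (8), $\mathbb P_j(\Xi>a^2)\le C/a$.

For $l\ne j$ we have $R_s^l/\Lambda_s^j\le\Xi$. Also $R_s^j/\Lambda_s^j=\sum_{n\le s}1/\Lambda_n^j\le\Xi$. Thus $w_s^i\le K\Xi\Lambda_s^j$. On $\{D=i\}$ with $i\ne j$,
$$\frac1\beta\le\frac{U_T^i}{\Lambda_T^j}\le K\Xi\sum_{s<T}e^{S^{ij}_{s,T}}.$$
By the $\mathbb P_j$ version of (5), the last sum has mean at most $J$. Markov's inequality gives
$$e_0\le C/a+K^2a^2\beta J. \tag{22}$$

**Choice of $\lambda$.** Combine (17), (21) and (22), and use $e^{-a}\le\beta$:
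$$\frac{J^2}m\le C\bar\lambda^2\delta,\qquad\frac{Je_0}m\le C\bar\lambda^2\delta\,(e^{-a}+\beta a^4e^{-a})\le C\bar\lambda^2\delta\beta .$$
As $\lambda\to\infty$, $\bar\lambda^2\delta\to0$. So we can fix $\lambda$, independently of $\gamma$ and $\beta$, with
$$\delta\le\tfrac12,\qquad J^2/m\le\tfrac12,\qquad 2Je_0/m\le\beta/2 .$$
Since $J\ge1$, Lemma 8 applies. By (21), the resulting procedure belongs to $\mathcal C(\gamma,\beta)$. By (17) and (19), its delays are at most $M_i+C$ and $N_i+C$ for every $i$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

By Theorem 1, it suffices to evaluate $N_i$ and $M_i$.

**Lower bounds.** By (3), $Z_n^i\le1$ forces $S_n^{i0}\ge a$ and $S_n^{ij}\ge b$ for all $j\ne i$. In (4), some $p_u$ is at most $1/(A+1)$, and for that $u$ the inequality $Z_n^{ij}(u)\le p_u$ forces $S_n^{ij}\ge b+\log a$. Wald's identity gives
$$N_i\ge n_i,\qquad M_i\ge(b+\log a)/I_i^* .$$
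With $M_i\ge N_i$ and $a\ge b$, this proves all the lower bounds.

**Part (a).** Take $\sigma=\lceil n_i\rceil\le Ca$. The logarithm of each term of $Z_\sigma^i$ in (3) has nonpositive mean. There are at most $K(\sigma+1)$ terms, so Doob's $L^2$ inequality gives $\mathbb E_i\log^+Z_\sigma^i\le C\sqrt a$. Apply (9) and (11).

For the other two parts, fix a small $\delta>0$, depending on $\varepsilon$ and the densities, and let
$$\zeta=\sup_{n\ge0}\Big\{\sum_{0\le l\le K,\ l\ne i}|S_n^{il}-nI_{il}|-\delta n\Big\}.$$
By (F2), $\mathbb E_i\zeta<\infty$. In part (b), also $\mathbb E_i\zeta^2<\infty$.

**Part (b).** Let $\sigma=\inf\{n:S_n^{i0}\ge a\}$ and $\kappa=b/a\le1$. Then $\kappa I_{i0}\le(1-\varepsilon)I_i^*$. Let $\zeta'$ be $\zeta$ computed from the reversed sample $X_\sigma,\dots,X_1$, with the supremum over $n\le\sigma$.

The first term of $Z_\sigma^i$ is at most $1$. Since $b\le\kappa S_\sigma^{i0}$, the other exponents satisfy
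$$b-S_r^{i0}-S^{il}_{r,\sigma}\le-(1-\kappa)S_r^{i0}+\big(\kappa S^{i0}_{r,\sigma}-S^{il}_{r,\sigma}\big)\le\zeta+\zeta'-\delta(\sigma-r),$$
provided $\delta\le\min(I_{i0},\varepsilon I_i^*/2)$. Thus $\log^+Z_\sigma^i\le C_\varepsilon+\zeta+\zeta'$.

To bound $\zeta'$, use $\{\sigma=n\}\subset\{S_{n-1}^{i0}<a\le S_n^{i0}\}$, reverse the first $n$ observations, and sum over $n$. This gives $\mathbb E_i\zeta'\le\mathbb E_i[\zeta\mathcal N]$, where
$$\mathcal N=\#\{n\ge1:\ a-S_1^{i0}\le S^{i0}_{1,n}<a\}.$$
Conditioning on $X_1$ and using (F3) gives $\mathbb E_i\mathcal N^2\le C$. So $\mathbb E_i\zeta'\le C_\varepsilon$ by Cauchy–Schwarz. Now (9) and (F1) give $N_i\le a/I_{i0}+C_\varepsilon$, and Lemma 5 gives the same bound for $M_i$.

**Part (c).** Let $j$ attain $I_i^*$, and put $\kappa=a/b\ge1$. Then $\kappa I_i^*\le(1-\varepsilon)I_{i0}$. Hence $\kappa\le C$, and $I_{il}>I_i^*$ for every $l\in\{0,\dots,K\}\setminus\{i,j\}$.

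For $x\ge0$, let $\sigma=\inf\{n:S_n^{ij}\ge b+x\}$. For small $\delta$, the exponents of the terms of $e^xZ_\sigma^i$ are bounded as follows.

* The first term has exponent at most $\kappa S_\sigma^{ij}-S_\sigma^{i0}\le C\zeta$.
* The term indexed by $(j,r)$ has exponent at most $S_r^{ij}-S_r^{i0}\le\zeta-\delta r$.
* The term indexed by $(l,r)$, with $l\ne j$, has exponent at most $S_\sigma^{ij}-S_r^{i0}-S^{il}_{r,\sigma}\le2\zeta-\delta\sigma\le2\zeta-\delta r$.

So $\log^+(e^xZ_\sigma^i)\le C_\varepsilon+C\zeta$. By (9) and (F1),
$$\mathbb E_i\inf\{n\ge1:Z_n^i\le e^{-x}\}\le(b+x)/I_i^*+C_\varepsilon. \tag{23}$$
Take $x=0$ to bound $N_i$. To bound $M_i$, take $p_u=1/(A+1)$ and $x=\log(2(A+1))\le\log b+C$, and use $Z^{ij}(u)\le2Z^i$. ∎

## 7. Proof of Theorem 3

We first prove (2) up to a factor $e$, in the range we need and for arbitrary alternatives. The induction resembles the proof of the Lovász local lemma.

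**Lemma 9.** Let $g\ge2$ satisfy $Kge^{1-g}\le2\log(1/\rho)$. Let $T$ be any stopping time with $\max_iY_T^i\ge g$ on $\{T<\infty\}$. Then for all $t$ and $i$,
$$\mathbb P_\infty(Y_t^i\ge y\mid T>t)\le e^{1-y}\qquad(0<y\le g).$$

*Proof.* Put $\alpha=1-1/g$ and $\phi=\rho^{2/g}$. Hölder's inequality, interpolating between the exponents $1/2$ and $1$, gives $\mathbb E_\infty e^{\alpha\ell_{i0}(X_1)}\le\phi$.

We show by induction that $\pi_t\ge\phi\pi_{t-1}$ for $t\ge1$. Assume this at all earlier times. For $1\le k\le t$, let $F_k$ be the event that $k$ is the least integer with $S^{i0}_{t-k,t}\ge y$. These events partition $\{Y_t^i\ge y\}$, and $F_k$ is independent of $\mathcal F_{t-k}$.

Optional stopping for the supermartingale $k\mapsto\phi^{-k}\exp(\alpha S^{i0}_{t-k,t})$ gives $\sum_k\phi^{-k}\mathbb P_\infty(F_k)\le e^{-\alpha y}$. The induction hypothesis gives $\pi_{t-k}\le\phi^{1-k}\pi_{t-1}$. So for $0<y\le g$,
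$$\mathbb P_\infty(T>t-1,\ Y_t^i\ge y)\le\sum_k\pi_{t-k}\mathbb P_\infty(F_k)\le\phi\pi_{t-1}e^{1-y}. \tag{24}$$

Taking $y=g$ and summing over $i$ gives $\pi_{t-1}-\pi_t\le Ke^{1-g}\phi\pi_{t-1}$. By assumption, $Ke^{1-g}\le\log(1/\phi)\le1/\phi-1$. Hence $\pi_t\ge\phi\pi_{t-1}$, which closes the induction. The lemma now follows from (24); the case $t=0$ is trivial. ∎

**Delay.** From any state at time $s$, induction on $t$ gives
$$Y_t^i\ge S^{i0}_{s,t},\qquad W_t^{ij}\ge\min_{s\le r\le t}\big(S^{i0}_{s,r}+S^{ij}_{r,t}\big).$$
Let $x\ge0$ satisfy $g\le a+x$ and $h\le b+x$. By (3), the procedure has stopped by the time $Z^i_{s,t}\le e^{-x}$. Thus
$$J_i^{\rm L}\le\mathbb E_i\inf\{n\ge1:Z_n^i\le e^{-x}\}\le N_i+C(1+x). \tag{25}$$

**False alarms.** By (25) and Lemma 6, $m<\infty$. At the alarm, $\sum_i(R_T^i-1)\ge e^g$. So (5) gives $Km\ge e^g$.

**Misidentification.** Condition on $\mathcal F_\nu$ under $\mathbb P_{\nu,j}$, with $T>\nu$. The cap ensures $W_\nu^{ij}\le Y_\nu^i$. Unrolling the recursion shows that $D=i\ne j$ requires one of two events:
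$$\sup_{t\ge\nu}S^{ij}_{\nu,t}\ge h-Y_\nu^i,\qquad\text{or}\qquad\sum_{\nu\le s<T}e^{S^{ij}_{s,T}}\ge e^h .$$
By Ville's inequality, the first has conditional probability at most $e^{-h}e^{\min(Y_\nu^i,h)}$. By the e-detector inequality, the second has conditional probability at most $e^{-h}$ times the remaining patience, hence at most $e^{-h}J_j^{\rm L}$.

Lemma 9 gives
$$\mathbb E_\infty\big[e^{\min(Y_\nu^i,h)}\mid T>\nu\big]\le1+\int_0^he^ye^{1-y}\,dy=1+eh .$$
Summing over $i\ne j$ proves the stated error bound.

**Calibration.** Take $x=\log a+x_0$, $g=a+x$ and $h=b+x$. By (25) and (11), the error bound is at most $C\beta(1+x_0)e^{-x_0}$. For a large constant $x_0$, this is at most $\beta$, the conditions on $g$ hold, and $e^g/K\ge\gamma$.

The general delay claim follows from (25) and Theorem 1. The final claim follows from (25), (23) and Theorem 2(c). ∎

## 8. Scope

The constants depend on $K$ and on the densities, and we do not identify the bounded remainder. Theorem 1 covers all ties among the divergences, but Theorem 2 gives closed forms with bounded error only away from ties. The lower bounds hold for all procedures, randomized or not. The procedure of Theorem 1 is randomized, as Pollak's is for a single alternative. Without randomization, our general guarantee is the $O(1+\log a)$ excess in Theorem 3.
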